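\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Knot Probabilities and Essential Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Join $n$ independent uniform points of the unit sphere in cyclic order. We show that, with probability tending to 1, the resulting knot type is one whose probability is $n^{-2n+o(n)}$. For uniform points in a convex body, or for Gaussian points, the answer is $n^{-3n+o(n)}$. The reason is that the knot type nearly determines the polygon: up to $n^{o(n)}$ alternatives, it fixes almost every vertex to within $n^{-1+o(1)}$. It follows that the Hamiltonian cycles on $n$ random points realize $(n!)^{1-o(1)}$ knot types, and that a random $n$-gon in a convex body has stick number $(1-o(1))n$. For the proof, we show that a plane can be compressed to an essential surface in the knot complement while keeping almost all of its punctures. There are few essential surfaces, and two of them define enough linking numbers to locate the vertices.
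\end{abstract}

\maketitle

\section{Introduction}

Choose points $x_1,\dots,x_n$ independently from a probability measure $\mu$ on $\R^3$, and let $P_n$ be the closed polygon that visits them in order. Write $K_n$ for its knot type and $p_n(K)=\mathbb P[K_n=K]$. This paper is about the following question: how large are the knot probabilities $p_n(K)$ when $n$ is large?

This is the \emph{random jump model}, studied by Millett~\cite{Millett} and by Arsuaga et al.~\cite{Arsuaga} as a model of a confined ring polymer; see~\cite[\S3.4]{EZ} for a survey. Geisz, Peterson, and Shonkwiler~\cite{GPS} recently proved that six uniform points on the unit sphere $\mathbb S^2$ give a trefoil with probability exactly $1/(16\pi^2)$, and they asked what happens with more points. We determine the size of $p_n(K)$, to leading order in the exponent, for a set of knot types that carries almost all of the probability.

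Throughout, $\mu$ has a continuous positive density on a set $\Omega$, and we are in one of two cases:
\begin{itemize}
\item the \emph{spherical case}, in which $\Omega=\mathbb S^2$, the density is taken with respect to area, and $d=2$;
\item the \emph{solid case}, in which $\Omega\subset\R^3$ is open and convex, the density is taken with respect to volume, and $d=3$.
\end{itemize}
The solid case includes the cube, the ball, and the Gaussian (equivalently, Stiefel) model of Kolpakov and Rivin~\cite{KRStiefel}. Knot types are ambient isotopy classes of unoriented knots, and ``with high probability'' means with probability tending to 1 as $n\to\infty$.

\begin{thm}\label{thm:prob}
For every $\eps>0$, with high probability
\[
  n^{-(d+\eps)n}\le p_n(K_n)\le n^{-(d-\eps)n}.
\]
That is, a typical knot type has probability $n^{-2n+o(n)}$ in the spherical case and $n^{-3n+o(n)}$ in the solid case.
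\end{thm}

The lower bound holds because there are not many knot types to choose from. Let $N_3(n)$ be the number of knot types with stick number at most $n$, and let $N_2(n)$ be the number realized by $n$-gons with vertices on $\mathbb S^2$. Kolpakov and Rivin~\cite{KR} proved that
\[
 n^{(2/3+o(1))n}\le N_3(n)\le n^{(3+o(1))n},
\]
using a construction of Malyutin and Stupakov for the first inequality, and left open whether $\log N_3(n)/(n\log n)$ converges. The content of Theorem~\ref{thm:prob} is that random polygons attain the upper exponent.

\begin{cor}\label{cor:count}
We have $N_2(n)=n^{(2+o(1))n}$ and $N_3(n)=n^{(3+o(1))n}$. In the solid case, for every $\eps>0$ the stick number of $K_n$ is at least $(1-\eps)n$ with high probability.
\end{cor}

One can also hold the points fixed and vary their order, as in~\cite{GPS}. For six points, at least 59 of the 60 Hamiltonian cycles are unknots. For many random points, coincidences between knot types are about as rare as they could be.

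\begin{thm}\label{thm:ham}
For every $\eps>0$, with high probability the straight-line Hamiltonian cycles on $x_1,\dots,x_n$ realize at least $(n!)^{1-\eps}$ distinct knot types.
\end{thm}

All three statements come from the fact that the polygon can nearly be read off from its knot type. A \emph{template} is a family of points $(z_i)_{i\in I}$ with $I\subset\{1,\dots,n\}$. We say that $P_n$ is \emph{within $r$} of the template if $|x_i-z_i|\le r$ for all $i\in I$.

\begin{thm}\label{thm:recover}
For every $\eps>0$ there is a compact set $\Omega_0\subset\Omega$ with the following property. To each $n$ and each knot type $K$ one can assign a list $\cL_n(K)$ of at most $n^{\eps n}$ templates, each consisting of at least $(1-\eps)n$ points of $\Omega_0$, so that with high probability $P_n$ is within $n^{-1+\eps}$ of a template in $\cL_n(K_n)$.
\end{thm}

To prove this, we cut off a small part of $\Omega$ at the top and another at the bottom by horizontal planes. An arc of $P_n$ that leaves the top plane and returns to it has a linking number with an arc that leaves the bottom plane and returns to it. In Section~\ref{sec:recover} we show that these linking numbers locate most of the vertices.

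The difficulty is that the knot type does not remember where the planes were. It does nearly remember its \emph{essential} surfaces, because a theorem of Lackenby and Tsvietkova~\cite{LT} implies that there are few of them (Section~\ref{sec:spheres}). The planes need not be essential, and compressing one on either side can make new compressions possible on the other. The main step, in Section~\ref{sec:planes}, is to show that this cascade stops after removing only $o(n)$ intersections with the knot.

Several ingredients have a history. Counting configurations by Warren's theorem goes back to Goodman and Pollack~\cite{GP} and Alon~\cite{Alon}, and the precision to which a random \emph{order type} depends on its points was studied in~\cite{DDGG}. We obstruct compressions with colorings by transpositions~\cite{Fox} and the three half-twist move of Montesinos~\cite{Mont}, in the spirit of Silver and Williams' use of colorings to show that a tangle persists~\cite{SW}. Locating a vector from the signs of random linear forms is a standard idea in quantization~\cite{GVT}. For petal diagrams, Even-Zohar, Hass, Linial, and Nowik~\cite{EHLN} used linking numbers and the Casson invariant to prove that every knot type has probability tending to zero.

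\section{Knots and spheres}\label{sec:spheres}

This section contains two counting results, neither of which involves probability. The letter $C$ denotes absolute constants here. The solid case of the first result is in~\cite{KR}.

\begin{lem}[cf.\ Kolpakov--Rivin~\cite{KR}]\label{lem:warren}
For $d=2,3$ we have $N_d(n)\le (Cn)^{dn}$.
\end{lem}

\begin{proof}
Warren~\cite{Warren} proved that the zero sets of $s\ge\nu$ polynomials of degree at most $D$ cut $\R^\nu$ into at most $(4eDs/\nu)^\nu$ components. Describe a polygon by $\nu=dn$ coordinates, using stereographic projection when $d=2$. For each of the $s=n(n-3)/2$ pairs of non-adjacent edges, coplanarity is a polynomial equation of degree at most 8. Off these hypersurfaces the polygon is embedded, so its knot type is constant on each component. Every embedded polygon can be perturbed into one of the components.
\end{proof}

A \emph{sphere pair} for a knot $K\subset S^3$ consists of disjoint spheres $\Sigma_A,\Sigma_B$, each meeting $K$ transversely in at least four points, called \emph{punctures}. A \emph{compressing disk} is an embedded disk in $S^3\setminus K$ that meets $\Sigma_A\cup\Sigma_B$ exactly in its boundary, and whose boundary has punctures on both sides of it in the sphere containing it. The pair is \emph{essential} if it has no compressing disk.

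Orient $K$ and choose a first puncture. This numbers the punctures and the arcs into which they cut $K$. An \emph{$A$-arc} is one of these arcs with both ends on $\Sigma_A$, and we close it up by a path in $\Sigma_A$. We define and close up \emph{$B$-arcs} in the same way. Since spheres are simply connected, the linking number of an $A$-arc with a $B$-arc does not depend on the closing paths. The \emph{linking table} records which sphere contains each puncture, together with all of these linking numbers.

We will bound the number of linking tables using the following theorem.

\begin{thm}[Lackenby--Tsvietkova~\cite{LT}]\label{thm:LT}
There is an absolute constant $c$ with the following property. Let $M$ be an orientable hyperbolic 3-manifold of finite volume, closed or cusped, and let $k\ge1$. Up to isotopy, $M$ contains at most $(c\vol(M))^{ck}$ connected, compact, orientable, properly embedded essential surfaces with Euler characteristic at least $-k$.
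\end{thm}

A disjoint union of essential surfaces is determined up to isotopy by the isotopy classes of its components, counted with multiplicity (see~\cite[\S5]{Wald}). So the same bound holds for disconnected surfaces, with an extra factor $2^k$.

\begin{prop}\label{prop:tables}
There is an absolute constant $C_1$ such that, if $K$ has stick number at most $n$ and $m\le 2n$, then the essential sphere pairs for $K$ with at most $m$ punctures have at most $n^{C_1m}$ different linking tables.
\end{prop}

\begin{proof}
It is enough to count pairs with exactly $m$ punctures. Let $X$ be the exterior of $K$. Then $F=(\Sigma_A\cup\Sigma_B)\cap X$ is an incompressible planar surface with $\chi(F)=4-m<0$. In particular $K$ is nontrivial.

We use the standard description of the JSJ decomposition of $X$~\cite{JS,Budney}. Each JSJ torus bounds a solid torus containing $K$ on one side and a knot exterior on the other, so it has a meridian and a longitude. Each piece is hyperbolic, a torus knot exterior, a cable space, or a composing space, and no two composing spaces are adjacent. On the boundary of a composing space the Seifert fibers are meridians, and on the boundary of the other Seifert pieces they are not. Since $K$ has a diagram with fewer than $n^2$ crossings, $X$ has a triangulation with at most $Cn^2$ tetrahedra~\cite{HLP}. Hence there are at most $Cn^2$ JSJ tori, by Kneser--Haken finiteness, and each hyperbolic piece has volume at most $Cn^2$, by additivity of simplicial volume~\cite{Soma}. We think of the pieces as joined by collars $T^2\times[0,1]$.

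Isotope $F$ to meet the tori minimally. It then meets each torus in essential curves and each piece in an essential surface. These curves are meridians: for a given torus, a curve that is innermost on $\Sigma_A\cup\Sigma_B$ bounds a compressing disk for that torus in $S^3$. An essential surface in a Seifert piece is vertical or horizontal~\cite{Hatcher}. So $F$ meets composing spaces in vertical annuli, and it meets all other pieces in planar surfaces of negative Euler characteristic. Such a planar surface has at most $3|\chi|$ boundary curves. It follows that $F$ meets at most $m$ pieces other than composing spaces, and that it meets the JSJ tori in at most $3m$ curves.

We now describe $F$ by four choices, each with at most $n^{Cm}$ possibilities.

\smallskip\noindent\emph{The number of curves on each torus.} This determines the union $X'$ of the pieces and collars met by $F$, which is connected and contains $\partial X$. Each component of $X\setminus X'$ is a knot exterior. Replace it by a solid torus in which its longitude bounds a disk, and call the resulting closed manifold $Y$. A 2-chain in $S^3$ whose boundary avoids these knot exteriors meets their boundaries in multiples of the longitudes, so it can be capped off in $Y$ instead. Thus $Y$ is a homology sphere, and the linking table can be computed in $Y$.

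\smallskip\noindent\emph{The isotopy class in each piece that is not a composing space.} There are at most $m^m$ ways to choose the Euler characteristics. In a hyperbolic piece where the Euler characteristic is $-k$, Theorem~\ref{thm:LT} leaves at most $n^{Ck}$ classes. In a torus knot exterior or cable space, a horizontal surface consists of parallel fibers of a fibration over the circle. It is determined by the number of fibers and the relative homology class of one of them. That class is determined by its boundary, because the piece lies in $S^3$. This leaves at most $Cm^3$ classes. The product over all these pieces is at most $n^{Cm}$.

\smallskip\noindent\emph{The homeomorphism class in each composing space.} A longitude meets a fiber once. So a composing space in $X'$, together with the new solid tori adjacent to it, is a product $Q\times S^1$ with $Q$ planar. Here $F$ is the product of $S^1$ with a system of disjoint arcs that meets every boundary circle of $Q$. Number the endpoints in order around each circle. Record which endpoints are joined, and which boundary curves of a regular neighborhood of $\partial Q$ and the arcs bound the same complementary region. This determines the arc system up to an orientation-preserving homeomorphism of $Q$ that preserves each boundary circle. There are at most $4m$ endpoints in all, and so at most $(Cm)^{Cm}$ records. The corresponding homeomorphism of $Q\times S^1$ is isotopic to the identity on each boundary torus, so it extends over $Y$.

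\smallskip\noindent\emph{The gluing in each collar.} We may now assume that $F$ agrees with a fixed representative in each piece. In a collar it consists of $j\le3m$ parallel annuli with prescribed ends. These are determined up to isotopy by one integer, which says how far they shift in the longitudinal direction. A Dehn twist of the collar changes this integer by $j$, so we record it modulo $j$.

\smallskip
These choices determine the sphere pair up to an orientation-preserving homeomorphism of $(Y,K)$. They therefore determine the linking table, once we also choose the orientation of $K$, the first puncture, and which sphere is $\Sigma_A$.
\end{proof}

To use Proposition~\ref{prop:tables}, we need an essential sphere pair whose linking table has a geometric meaning.

\section{From planes to essential spheres}\label{sec:planes}

Fix distinct parallel planes $\Pi_A$ and $\Pi_B$, each having positive $\mu$-measure on both sides. Add the point at infinity to each, and push them apart near that point, far from the polygon. This gives disjoint spheres $S_A,S_B\subset S^3$.

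\begin{prop}\label{prop:planes}
For every $\eta>0$, with high probability $P_n$ has an essential sphere pair $(\Sigma_A,\Sigma_B)$ such that:
\begin{enumerate}[(i)]
\item the punctures of $\Sigma_A$ are among those of $S_A$, the punctures of $\Sigma_B$ are among those of $S_B$, and at most $\eta n$ punctures are lost;
\item if an $A$-arc and a $B$-arc of $(S_A,S_B)$ lose none of their endpoints, then their linking number is the same for both pairs.
\end{enumerate}
\end{prop}

Until the proof of the proposition we work with one plane $\Pi$. The sphere $S=\Pi\cup\{\infty\}$ bounds two balls $H^+$ and $H^-$. It cuts the polygon into \emph{arches}, which lie alternately in $H^+$ and $H^-$.

It is convenient to compute probabilities for the \emph{infinite polygon}, whose vertices $(x_i)_{i\in\Z}$ are independent with law $\mu$. Its vertices fall into maximal runs on the same side of $\Pi$. Given that a particular edge crosses $\Pi$ in a particular direction, the runs are independent. Each arch is determined by its own run and the nearest vertex in each of the two adjacent runs. By a \emph{given arch} we mean the $j$th arch after such a crossing, for some fixed $j$.

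\subsection{Locks}

An arch that is removed by a compression can be homotoped into the sphere. We will prevent this using a single complicated arch, which behaves like a collection of closed curves.

Let $H$ be $H^+$ or $H^-$. Suppose we have chosen a compact set $N$ in the interior of $H$ and closed curves $\beta_1,\dots,\beta_\ell\subset N$. For an arch $a\subset H$ that misses these curves, close $a$ by a path in $S$ and put
\[
 \lambda(a)=\bigl(\lk(a,\beta_1),\dots,\lk(a,\beta_\ell)\bigr)\in(\Z/2)^\ell.
\]
A set of one or two arches in $H$ is \emph{suspect} if one of them meets $N$, or if their values of $\lambda$ sum to zero. An arch $g\subset H$ is a \emph{lock} if every loop in $H\setminus(g\cup N)$ that is null-homotopic in $H\setminus g$ has even linking number with every $\beta_i$. Write $\Omega_H$ for the part of $\Omega$ in the interior of $H$. It is an open spherical cap or an open convex set.

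\begin{lem}\label{lem:lock}
For every $\theta>0$ we can choose $N$, the curves $\beta_i$, an integer $k$, and a nonempty open set $\cW\subset\Omega_H^k$ so that the infinite polygon has the following properties.
\begin{enumerate}[(a)]
\item A given arch in $H$, or a given pair of arches in $H$, is suspect with probability at most $\theta$.
\item Conditional on $(x_1,\dots,x_k)\in\cW$ and $x_0,x_{k+1}\in H$, the arch through these vertices is a lock with probability at least $1-\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{test curve} is a straight segment with ends in $\Omega_H$, closed up by a piecewise geodesic \emph{return path} in $\Omega_H$. Choose a dense sequence $\beta_1,\beta_2,\dots$ of test curves in general position. Almost surely every arch misses all of them.

Let $a$ and $a'$ be distinct arches in $H$, and let $x\notin\Pi$ be an interior point of an edge of $a$. A generic line through $x$ parallel to $\Pi$ meets $a\cup a'$ only at $x$, and it contains a segment around $x$ with ends in $\Omega_H$. Close this segment by a return path that misses $a\cup a'$. Moving the segment slightly to either side of the edge gives two test curves, whose linking numbers with $a$ differ by one and whose linking numbers with $a'$ agree. By density, some $\beta_i$ has odd linking number with $a$, and some $\beta_i$ has odd total linking number with $a$ and $a'$.

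Only three laws occur in (a): those of one arch, of two arches separated by exactly one arch, and of two independent arches. So we can fix $\ell$ such that, in each case, the values of $\lambda$ sum to zero with probability at most $\theta/2$.

Choose an arc $w_0\subset\Omega_H$ that touches the return path of each of $\beta_1,\dots,\beta_\ell$ at a point $y_i$ in the interior of both, and is otherwise in general position. Let $\Gamma=w_0\cup\beta_1\cup\dots\cup\beta_\ell$. For small $\rho>0$, let $N$ be the closed $\rho$-neighborhood of $\Gamma$, and let $O_i\subset N$ be the closed ball of radius $\rho$ about $y_i$. These balls are disjoint, and each meets only two strands of $\Gamma$. A given arch almost surely misses $\Gamma$, so for small $\rho$ it meets $N$ with probability at most $\theta/4$. This proves (a).

Perturb $\Gamma$ inside $N$ to a link consisting of one arc and $\ell$ circles, so that the arc runs beside the $i$th circle through $O_i$. In the spherical case we do this by regarding the part of $\Gamma$ on $\mathbb S^2$ as a diagram and choosing its crossings arbitrarily. Inside $O_i$, draw a small circle between the two strands. Insert three half-twists between the small circle and the strand on its left, and three more between the small circle and the strand on its right. An odd number of half-twists joins two components into one, so the result is a single arc $w\subset N$.

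We can take $w$ to be polygonal with vertices in $\Omega_H$. In the solid case this is clear. In the spherical case, replace a short piece of the lower strand at each crossing by its chord, and approximate the rest of the diagram by much shorter chords. Let $\cW$ be a sufficiently small neighborhood of the list of vertices of $w$.

Now condition as in (b), and let $g$ be the resulting arch. Its edges outside the string $x_1,\dots,x_k$ join random points to each other, or to points within $\rho$ of the ends of $w_0$. If we used the ends of $w_0$ themselves, these edges would almost surely miss the points $y_i$. So if $\rho$ was chosen small enough, they miss all the balls $O_i$ with probability at least $1-\theta$. We claim that $g$ is then a lock.

Fix $i$. Undoing the modification in $O_i$ splits $g$ into an arc $g'$ and a closed curve $\beta'$ that is homotopic to $\beta_i$ in $N$. Close $g'$ outside $H$. Since the transpositions $(12)$ and $(34)$ commute, the rule
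\[
 \kappa\longmapsto (12)^{\lk(\kappa,g')}\,(34)^{\lk(\kappa,\beta')}
\]
defines a homomorphism from $\pi_1(H\setminus(g\cup O_i))$ to the symmetric group on four letters. Inside $O_i$, label the meridians of the two strands by $(12)$ and $(34)$, and that of the small circle by $(23)$. By the Wirtinger relations, three half-twists return a pair of labels $u,v$ to their original positions whenever $uvu=vuv$. This relation holds for both adjacent pairs. So, by van Kampen's theorem, the homomorphism extends to $\pi_1(H\setminus g)$. A loop $\kappa$ in $H\setminus(g\cup N)$ that is null-homotopic in $H\setminus g$ has trivial image, and therefore $\lk(\kappa,\beta_i)=\lk(\kappa,\beta')$ is even.
\end{proof}

\subsection{Reducible strings}

Fix $0<\zeta\le1/10$, choose $\theta$ with $4\theta^{1/18}\le\zeta$, and apply Lemma~\ref{lem:lock} to both $H^+$ and $H^-$. The next definition describes the parts of the polygon that a sequence of compressions might remove.

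Recursively, call a string of consecutive arches \emph{reducible} if it can be written as
\begin{equation}\label{eq:string}
 a_1R_1a_2R_2\cdots R_{s-1}a_s,\qquad s\ge1,
\end{equation}
where the $a_i$ are arches, the $R_i$ are reducible strings, and either $s\ge3$ or $\{a_1,\dots,a_s\}$ is suspect. We call $\{a_1,\dots,a_s\}$ a \emph{block}. Parsing the $R_i$ in the same way partitions the whole string into blocks. By induction, a string with $j$ blocks has $2j-1$ arches, so the arches in a block lie on the same side of $S$. We call $j$ the \emph{order} of the string. A lock is \emph{safe} if no reducible string starts at one of its endpoints and leads away from it.

Blocks with three or more arches are not constrained at all. This costs little, because the average block has fewer than two arches.

\begin{lem}\label{lem:reducible}
With high probability, $P_n$ has a safe lock in each of $H^+$ and $H^-$. The probability that more than $\eta n$ punctures are endpoints of reducible strings is at most $3\zeta/\eta+o(1)$.
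\end{lem}

\begin{proof}
Consider the $2j-1$ arches that follow a given crossing of the infinite polygon. The ways to parse them correspond to rooted plane trees with $j$ vertices, of which there are at most $4^j$. Fix a parsing. The numbers $s-1$ sum to $j-1$ over its blocks, so at least $j/2$ blocks have at most two arches. Say that two such blocks conflict if an arch of one is within two places of an arch of the other. Each conflicts with at most eight others, so we can select at least $j/18$ with no conflicts. These depend on disjoint sets of runs, and hence are independent. By Lemma~\ref{lem:lock}(a),
\begin{equation}\label{eq:tail}
 \mathbb P[\text{the $2j-1$ arches form a reducible string}]\le 4^j\theta^{j/18}\le\zeta^j .
\end{equation}
The same holds in the backward direction.

Put $L=\lceil\log n\rceil$. If $P_n$ has a reducible string of order greater than $L$, we claim that a shortest one has order at most $2L+1$. Write it as in \eqref{eq:string}. By minimality each $R_i$ has order at most $L$, which proves the claim if $s\le3$. If $s\ge4$, then deleting $R_{s-1}a_s$ leaves a reducible string. That string has order at most $L$, so the original has order at most $2L$.

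With high probability every run of $P_n$ has at most $\log^2n$ vertices. Strings of order at most $2L+1$ then involve $O(\log^3n)$ consecutive vertices, which have the same law as in the infinite polygon. By \eqref{eq:tail}, the probability that $P_n$ has a reducible string of order greater than $L$ is at most $n\sum_{j>L}\zeta^j+o(1)=o(1)$. On the event that the runs are short, the expected number of endpoints of reducible strings of order at most $L$ is at most $2n\sum_{j\ge1}\zeta^j\le3\zeta n$. Markov's inequality gives the second assertion.

For the first, condition the infinite polygon as in Lemma~\ref{lem:lock}(b). The first and last vertices of the run through $x_0,\dots,x_{k+1}$ still have law $\mu$ conditioned on $H$, so \eqref{eq:tail} applies to the arches leading away from it on either side. Its arch is therefore a safe lock with conditional probability at least $1-\theta-2/9>1/2$.

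Now choose $\lfloor\sqrt n\rfloor$ disjoint windows of $\lfloor\sqrt n\rfloor$ consecutive vertices of $P_n$. In each, consider the event that the arch through the middle vertex is a lock in $H$, that the $2L$ arches on either side of it are determined within the window, and that they contain no reducible string that starts at the lock and leads away from it. These events are independent, and their probability is bounded away from zero. With high probability one of them occurs. If there are no reducible strings of order greater than $L$, it gives a safe lock.
\end{proof}

\subsection{Compressing}

Suppose that $P_n$ has safe locks $g^\pm\subset H^\pm$. Start with the sphere $\Sigma=S$ and the balls $V^\pm=H^\pm$ that it bounds. Let $D\subset V^+$ be a properly embedded disk disjoint from $P_n$. It cuts $V^+$ into two balls. Let $Z$ be the one that does not contain $g^+$, and let $\Delta=Z\cap\Sigma$. A \emph{move} along $D$ transfers $Z$ from $V^+$ to $V^-$, so that $\Delta$ is replaced by $D$ and the punctures in $\Delta$ are lost. Moves along disks in $V^-$ are defined in the same way, using $g^-$.

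\begin{lem}\label{lem:moves}
After any sequence of moves, $g^\pm$ is still a component of $P_n\cap V^\pm$, and every lost puncture is an endpoint of a reducible string.
\end{lem}

\begin{proof}
We prove this by induction, along with the following statements for each sign.
\begin{enumerate}[(1)]
\item Every component of $P_n\cap V^\pm$ has the form $a_1R_1\cdots R_{s-1}a_s$, where the $a_i$ are arches in $H^\pm$ and the $R_i$ are reducible.
\item There is a continuous map $\phi^\pm\colon V^\pm\setminus g^\pm\to H^\pm\setminus g^\pm$ that fixes each of these arches $a_i\ne g^\pm$ pointwise, and sends $\Sigma\setminus g^\pm$ and each of these strings $R_i$ into $S$.
\end{enumerate}
At the start, $s=1$ and $\phi^\pm$ is the identity. Consider a move along $D\subset V^+$; the other case is symmetric.

A component $a_1R_1\cdots a_s$ that lies in $Z$ can be closed by a path in $\Delta$ to a loop that is null-homotopic in $Z$. Applying $\phi^+$ gives a loop made of $a_1,\dots,a_s$ and paths in $S$, which is null-homotopic in $H^+\setminus g^+$. Since $g^+$ is a lock, either some $a_i$ meets $N$ or $\sum_i\lambda(a_i)=0$. So the component is a reducible string, and every puncture in $\Delta$ is an endpoint of one.

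If an endpoint of $g^-$ were in $\Delta$, this string would lead away from $g^-$, which is impossible because $g^-$ is safe. So both locks keep their endpoints. Each component of $P_n$ in the new ball $V^-\cup Z$ consists of old components of $P_n\cap V^-$ joined by reducible strings in $Z$, which proves (1).

For (2), precompose $\phi^-$ with a retraction $V^-\cup Z\to V^-$ that sends $Z$ onto $\Delta$. Precompose $\phi^+$ with a homeomorphism from the new $V^+$ to the old one that stretches a thin collar of $D$ over $Z$ and is the identity elsewhere. The collar can be chosen to miss $P_n$, so both maps have the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planes}]
Apply Lemma~\ref{lem:reducible} to each plane, with $\eta/2$ in place of $\eta$. With probability at least $1-12\zeta/\eta-o(1)$, all four safe locks exist and at most $\eta n$ punctures are endpoints of reducible strings. Starting from $(S_A,S_B)$, make a move along a compressing disk whenever one exists. The spheres remain disjoint and the number of punctures decreases, so the process ends at a pair with no compressing disk.

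Lemma~\ref{lem:moves}, applied to each sphere, gives (i). We may assume that $\eta$ is small, so that with high probability each sphere keeps at least four punctures. At each move, the surviving arcs can be closed up in $\Sigma\setminus\Delta$, which belongs to both the old and the new sphere. This gives (ii). Finally, the event in the proposition does not depend on $\zeta$, so we may let $\zeta\to0$.
\end{proof}

\section{Recovery of the vertices}\label{sec:recover}

It remains to turn linking numbers into positions. Fix a small $\alpha>0$. Choose horizontal planes $\Pi_A$ and $\Pi_B$ so that the part $A$ of $\Omega$ above $\Pi_A$ has measure $\alpha$ and the part $B$ below $\Pi_B$ has measure $\alpha^2$. Let $M$ be the part strictly between them.

An \emph{excursion} is a list $\gamma=(u,v_1,\dots,v_k,u')$ with $u,u'\in A$, all $v_j\in M$, and $k\ge3$. Its \emph{middle edges} are the segments $v_jv_{j+1}$, and its \emph{inner vertices} are $v_2,\dots,v_{k-1}$. It is \emph{generic} if no four of its points are coplanar. A \emph{probe} is a list $\tau=(s,t,s')\in B\times M\times B$. We regard both as closed polygons. When they occur as consecutive vertices of $P_n$, they determine an $A$-arc and a $B$-arc of $(S_A,S_B)$. The linking number of these arcs is $\lk(\gamma,\tau)$, since the parts of the polygons beyond the planes can be flattened into the planes.

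For $x\in\R^3$ let $\hat x=(1,x)\in\R^4$. For a segment $e=vv'$, let $p(e)\in\Lambda^2\R^4$ be the unit vector in the direction of $\hat v\wedge\hat v'$. For a probe, let $q(\tau)=p(st)$. We identify $\Lambda^4\R^4$ with $\R$, so that $p(e)\wedge q(\tau)$ is a number. It vanishes exactly when $e$ and $st$ are coplanar.

\begin{lem}\label{lem:local}
Let $\gamma_0$ be a generic excursion with a middle edge $e_0$. There are a bounded open set $\cU$ of probes, finitely many open sets $\cU_h$ with compact closure in $\cU$, a neighborhood $\cV$ of $\gamma_0$, and constants $c,c',C'>0$ with the following properties. Here $\gamma$ ranges over $\cV$, its edge corresponding to $e_0$ is $e$, and $r>0$ is sufficiently small.
\begin{enumerate}[(a)]
\item On $\cV\times\cU$, the number $\lk(\gamma,\tau)$ takes one value where $p(e)\wedge q(\tau)>0$ and a different value where $p(e)\wedge q(\tau)<0$.
\item For every unit vector $w$ orthogonal to $p(e)$, there are $h$ and $\sigma=\pm1$ with $\sigma\,w\wedge q(\tau)\ge2c$ for all $\tau\in\cU_h$.
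\item For every $h$ and $\sigma=\pm1$, the set
\[
 E(e,h,\sigma)=\{\tau\in\cU_h:\ -cr<\sigma\,p(e)\wedge q(\tau)<0\}
\]
has $\mu^3$-measure at least $c'r$.
\item For each $\tau\in\cU$, the edges $e$ with $|p(e)\wedge q(\tau)|<cr$ have $\mu^2$-measure at most $C'r$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $s_0\in B$ off every plane spanned by three vertices of $\gamma_0$. The plane through $s_0$ and $e_0$ meets each other edge in at most one point. So for all but finitely many interior points $y_0$ of $e_0$, the line $s_0y_0$ meets $\gamma_0$ only at $y_0$. We can choose such a line with a point $t_0\in M$ beyond $y_0$. In the solid case take $t_0$ close to $y_0$. In the spherical case take $y_0$ close to an end of $e_0$, and let $t_0$ be the second point of the line on the sphere. Finally, choose $s_0'\in B$ so that $t_0s_0'$ misses $\gamma_0$.

The probe $\tau_0=(s_0,t_0,s_0')$ meets $\gamma_0$ only at $y_0$. Let $\cU$ and $\cV$ be small neighborhoods of $\tau_0$ and $\gamma_0$. In a fixed generic projection, all pairs in $\cV\times\cU$ have the same crossings between $\gamma$ and $\tau$, except that the sign of the crossing of $e$ with $st$ is determined by the sign of $p(e)\wedge q(\tau)$. This proves (a).

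Next we find the sets $\cU_h$. If $s$ is near $s_0$ and $y\in e_0$ is near $y_0$, then some probe $\tau\in\cU$ has $q(\tau)$ proportional to $\hat s\wedge\hat y$. The vectors $\hat s$ span $\R^4$, and the vectors $\hat y$ span the 2-plane represented by $p(e_0)$. So these $q(\tau)$ span the five-dimensional space $\{q:p(e_0)\wedge q=0\}$. Consequently, for every unit vector $w$ with $|\langle w,p(e_0)\rangle|\le1/2$, there is a probe $\tau_w\in\cU$ with
\[
 p(e_0)\wedge q(\tau_w)=0\qquad\text{and}\qquad w\wedge q(\tau_w)\ne0.
\]
The second condition is stable under small changes of $w$ and $\tau_w$. By compactness, finitely many small neighborhoods $\cU_h$ of such probes, and one constant $c$, serve for all these $w$. Shrinking $\cV$ so that $|p(e)-p(e_0)|\le1/2$ gives (b).

The number $p(e)\wedge q(\tau)$ is a smooth positive multiple of $\det(\hat v,\hat v',\hat s,\hat t)$, where $e=vv'$. At $(e_0,\tau_0)$ this determinant is a nonconstant affine function of $t$, and also of $v$. In each case its zero plane passes through three points of $\Omega$, so it is not tangent to $\Omega$. Hence the derivatives along $\Omega$ in $t$ and in $v$ are nonzero, and we may assume that they are bounded away from zero on $\cV\times\cU$. The density of $\mu$ is bounded above and below on compact sets, and each $\cU_h$ contains a zero of $p(e_0)\wedge q(\cdot)$. After $\cV$ is shrunk once more, (c) and (d) follow from the implicit function theorem.
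\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recover}]
We may assume $\eps<1/8$. Choose $\alpha$ with $(4C_1+19)\alpha\le\eps$, and put $r=n^{-1+\eps/2}$. Constants other than $C_1$ may now depend on $\mu$ and $\alpha$.

\smallskip\noindent\emph{Choosing the excursions.} A vertex of the infinite polygon is an inner vertex of an excursion if it and its two neighbors lie in $M$, and the first vertex outside $M$ in each direction lies in $A$. This has probability
\[
 (1-\alpha-\alpha^2)^3(1+\alpha)^{-2}\ge1-8\alpha .
\]
Around each generic excursion, choose a neighborhood $\cV$ on which Lemma~\ref{lem:local} applies to every middle edge, and whose closure is a compact set of generic excursions. Countably many of these neighborhoods cover all generic excursions. So we can fix finitely many for which the probability above, counting only excursions that lie in one of them, is at least $1-9\alpha$. Let $\Omega_0\subset\Omega$ be a compact set containing all vertices of these excursions.

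From now on we consider only excursions of $P_n$ that lie in one of the chosen neighborhoods, and we assign each to the first that contains it. They have bounded length. By the law of large numbers, with high probability they have at least $(1-10\alpha)n$ inner vertices. Also with high probability, $(S_A,S_B)$ has at most $4\alpha n$ punctures and $P_n$ has at most $\alpha n$ probes.

We claim that there are constants $c_2,C_2>0$ such that with high probability:
\begin{enumerate}[(I)]
\item for every middle edge $e$, each set $E(e,h,\sigma)$ contains at least $c_2rn$ probes of $P_n$;
\item each probe of $P_n$ lies in a set $E(e,h,\sigma)$ for at most $C_2rn$ middle edges $e$.
\end{enumerate}
For (I), condition on the vertices of an excursion and divide the other vertices into $n/3-O(1)$ disjoint consecutive triples. These are independent, so Lemma~\ref{lem:local}(c) and Chernoff's inequality give failure probability $\exp(-c_3n^{\eps/2})$ for some $c_3>0$. For (II), condition on a probe, divide all but boundedly many of the other edges into two families of independent edges, and use Lemma~\ref{lem:local}(d) in the same way. A union bound over $O(n)$ choices proves the claim.

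Now apply Proposition~\ref{prop:planes} with a small $\eta$. A probe \emph{survives} if neither of its punctures is lost, so all but at most $\eta n$ probes survive. Call a middle edge $e$ \emph{loose} if some $E(e,h,\sigma)$ contains no surviving probe. Counting pairs consisting of a loose edge and a probe in such a set, (I) and (II) give
\[
 \#\{\text{loose edges}\}\cdot c_2rn\le\eta n\cdot C_2rn .
\]
\emph{Retain} an excursion if it loses neither puncture and has no loose edge. If $\eta$ is small enough, the retained excursions have at least $(1-11\alpha)n\ge(1-\eps)n$ inner vertices. Call a polygon \emph{good} if all the high-probability events above occur, and fix a sphere pair as in Proposition~\ref{prop:planes} for each good polygon.

\smallskip\noindent\emph{Counting records.} The \emph{record} of a good polygon consists of:
\begin{itemize}
\item which of $A,M,B$ contains each vertex, which punctures are lost, which excursions are retained and to which neighborhoods they are assigned, and which probes lie in one of the sets $\cU$;
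\item the linking table of $(\Sigma_A,\Sigma_B)$, with the punctures numbered along the polygon starting from $x_1$;
\item for each vertex of each probe lying in one of the sets $\cU$, the cube containing it in a grid of mesh $n^{-2}$.
\end{itemize}
The first item has $e^{O(n)}$ possible values, and the third has at most $e^{O(n)}n^{18\alpha n}$. For a fixed knot type $K$, the second has at most $n^{4C_1\alpha n}$, by Proposition~\ref{prop:tables}. So for large $n$ the good polygons of type $K$ have at most $n^{\eps n}$ records. For each record choose one good polygon that has it, and take the inner vertices of its retained excursions as a template. This defines $\cL_n(K)$.

\smallskip\noindent\emph{The record locates the vertices.} Let $P$ and $P'$ be good polygons with the same record. Let $e$ be a middle edge of a retained excursion $\gamma$ of $P$, and let $e'$ and $\gamma'$ be the corresponding parts of $P'$. Since $\gamma$ and $\gamma'$ lie in the same $\cV$, we can write
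\[
 p(e')=\cos\psi\;p(e)+\sin\psi\;w,\qquad 0\le\psi<\pi/2,
\]
where $w$ is a unit vector orthogonal to $p(e)$. Suppose that $\sin\psi\ge r$. Take $h$ and $\sigma$ from Lemma~\ref{lem:local}(b). Since $e$ is not loose, $P$ has a surviving probe $\tau\in E(e,h,\sigma)$. Then
\[
 \sigma\,p(e)\wedge q(\tau)<0
 \qquad\text{and}\qquad
 \sigma\,p(e')\wedge q(\tau)\ge-cr+2cr=cr .
\]
The corresponding probe $\tau'$ of $P'$ is within $O(n^{-2})=o(r)$ of $\tau$. So for large $n$ it lies in $\cU$ and satisfies $\sigma\,p(e')\wedge q(\tau')>0$. By Lemma~\ref{lem:local}(a), $\lk(\gamma,\tau)\ne\lk(\gamma',\tau')$. But by Proposition~\ref{prop:planes}(ii) these two numbers are the same entry of the same linking table, a contradiction.

Therefore $|p(e)-p(e')|\le2r$. An inner vertex $v$ lies on two middle edges $e_1,e_2$, and it is the unique solution of the linear equations $\hat v\wedge p(e_1)=\hat v\wedge p(e_2)=0$. On $\cV$ the vertices are bounded and the two edges are uniformly far from parallel. So corresponding inner vertices of $\gamma$ and $\gamma'$ are within $O(r)$ of each other, which is less than $n^{-1+\eps}$ for large $n$.
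\end{proof}

\subsection{Proving the remaining statements}

Fix $\eps<1/8$, and say that a polygon of type $K$ \emph{fits} if it is within $n^{-1+\eps}$ of a template in $\cL_n(K)$. The density of $\mu$ is bounded near $\Omega_0$, so for large $n$ and every $K$,
\[
 \mathbb P[K_n=K\text{ and $P_n$ fits}]\le n^{\eps n}\bigl(Cn^{-(1-\eps)d}\bigr)^{(1-\eps)n}\le n^{-(d-8\eps)n}.
\]
By Theorem~\ref{thm:recover}, any set $\mathcal K$ of at most $n^{(d-9\eps)n}$ knot types therefore satisfies
\begin{equation}\label{eq:small}
 \mathbb P[K_n\in\mathcal K]\le\mathbb P[P_n\text{ does not fit}]+n^{-\eps n}=o(1).
\end{equation}
The knot types with $p_n(K)>n^{-(d-9\eps)n}$ form such a set. On the other hand, by Lemma~\ref{lem:warren} the knot types with $p_n(K)<n^{-(d+\eps)n}$ have total probability at most $(Cn)^{dn}n^{-(d+\eps)n}=o(1)$. Since $\eps$ is arbitrary, this proves Theorem~\ref{thm:prob}.

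Equation~\eqref{eq:small} also shows that $N_d(n)>n^{(d-9\eps)n}$ for large $n$. When $d=3$, Lemma~\ref{lem:warren} lets us apply it to the set of knots with stick number at most $(1-4\eps)n$. This proves Corollary~\ref{cor:count}.

Finally, the expected number of triples among $x_1,\dots,x_n$ that lie in a common ball of radius $n^{-1+\eps}$ centered in $\Omega_0$ is $O(n^3n^{-2d(1-\eps)})=o(1)$. If there is no such triple, then at most $2^nn^{\eps n}$ orderings of the points give a polygon within $n^{-1+\eps}$ of any one template. Every ordering has the same law as $P_n$, so by Markov's inequality, with high probability at least half of the $n!$ orderings fit. They then realize at least
\[
 \frac{n!}{2^{n+1}n^{2\eps n}}\ge(n!)^{1-3\eps}
\]
knot types for large $n$, which proves Theorem~\ref{thm:ham}.

\section{Discussion}

Theorem~\ref{thm:prob} describes typical knot types, and it cannot hold for all of them. A polygon on which the height has only one local maximum is unknotted, so the unknot has probability at least $2^{n-2}/(n-1)!=n^{-n+o(n)}$. It is natural to ask whether this is its true size. Our argument does not decide this, because it discards an event of probability $o(1)$ that contains all unknotted polygons.

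We have also made no attempt to estimate the error terms, which come from compactness arguments in Lemmas~\ref{lem:lock} and~\ref{lem:local}. Lemma~\ref{lem:warren} shows that $-\log p_n(K_n)\le dn\log n+O(n)$ with high probability. Is there a matching lower bound? Similarly, is the stick number of $K_n$ in the solid case at least $n-n^{\delta}$ for some $\delta<1$?

The proof of Proposition~\ref{prop:planes} uses the independence of the vertices and the occurrence of a prescribed finite string somewhere along the polygon. Confined equilateral random walks are expected to have suitable versions of both properties. They have two degrees of freedom per edge, so we expect their typical knot probability to be $n^{-2n+o(n)}$ as well.

\end{document}
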